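\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K^n}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geometric inequalities for a single convex body]{Undecidability and universality of geometric inequalities for a single convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomial inequalities between the intrinsic volumes and the outer radii of one convex body in $\R^n$. For $n\ge 26$ we prove that no algorithm decides whether such an inequality is valid. For $n\ge 32$, every bounded computable function bounds the Blaschke--Santal\'o diagram of two rational functions of these quantities, and the possible best constants are exactly the upper semicomputable numbers. The proofs rest on a remainder term for the minimization of $\lambda|K|-P(K)$ in a disc, which detects integers.
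\end{abstract}

\maketitle

\section{Introduction}
One of the oldest aims of convex geometry is to find \emph{all} the inequalities satisfied by a given list of geometric quantities. Blaschke \cite{Bl} posed this problem for volume, surface area and mean width in $\R^3$. Santal\'o \cite{Sa} posed it for area, perimeter, diameter, width, inradius and circumradius in the plane. The set of values taken by such a list is called its Blaschke--Santal\'o diagram. Many diagrams have been determined, one at a time, by solving extremal problems; see \cite{BG,BGR,DHP} and the references there.

A model case goes back to Favard \cite{F} and was analysed by Bianchini and Henrot \cite{BH}. They minimize $\lambda|K|-P(K)$, where $|\cdot|$ is the area and $P$ the perimeter, among planar convex sets constrained by two discs. As $\lambda$ varies, regular polygons with any large number of sides occur as solutions. We show that this phenomenon makes the general problem of Blaschke and Santal\'o algorithmically unsolvable.

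Let $\K$ be the class of compact convex subsets of $\R^n$ with interior points. For $K\in\K$ we consider the intrinsic volumes $V_1,\dots,V_n$, with $V_0=1$ and $V_{-1}=0$, and the outer radii
\[
R_k(K)=\min_{F}\max_{x\in K}\operatorname{dist}(x,F),\qquad 0\le k\le n-1,
\]
where $F$ runs over the $k$-dimensional affine subspaces. Thus $R_0$ is the circumradius and $2R_{n-1}$ is the minimal width. Inequalities between these two families are studied for instance in \cite{HH}, where the radii are indexed in the opposite order. We give $V_j$ weight $j$ and $R_k$ weight $1$. A polynomial is \emph{homogeneous} if all its monomials have the same weight. As in the isoperimetric inequality, coefficients may involve $\pi$.

Recall that a set is \emph{recursively enumerable} (r.e.) if some algorithm lists its elements, and that there are undecidable r.e.\ subsets of $\N$.

\begin{theorem}\label{main}
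Let $n\ge26$ and let $\A\subseteq\N$ be r.e. There is a homogeneous polynomial $p_t$ in the $V_j$ and $R_k$, with coefficients in $\Z[\pi,t]$, such that for every $t\in\N$
\[
p_t(K)\ge0\ \text{ for all }K\in\K\qquad\Longleftrightarrow\qquad t\notin\A .
\]
In particular, no algorithm decides the validity of polynomial inequalities between the intrinsic volumes and the outer radii of a convex body in $\R^n$.
\end{theorem}

If $\A$ is undecidable, its complement is not r.e. Hence no sound proof system with an r.e.\ set of theorems proves all the valid inequalities of this one-parameter family.

Our second result concerns the shape of diagrams. A \emph{rational functional} is a quotient $p/q$ of homogeneous polynomials in the $V_j$ and $R_k$, of equal weight and with coefficients in $\Z[\pi]$, such that $q>0$ on $\K$. The isoperimetric ratio is an example. A function $\varphi:\R\to\R$ is \emph{upper semicomputable} if the set of rational triples $(x_1,x_2,y)$ with $\varphi<y$ on $[x_1,x_2]$ is r.e. All computable functions have this property, for example the nowhere differentiable function of Weierstrass. A real number is upper semicomputable if the set of rationals greater than it is r.e.

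\begin{theorem}\label{universal}
Let $n\ge32$.
\begin{itemize}
\item[(i)] If $\varphi:\R\to\R$ is bounded, continuous and upper semicomputable, there are rational functionals $X,Y$ such that the closure of the diagram $\{(X(K),Y(K)):K\in\K\}$ equals $\{(x,y):y\ge\varphi(x)\}$.
\item[(ii)] A real number is the infimum over $\K$ of a rational functional if and only if it is upper semicomputable. In particular, some sharp geometric inequalities have a best constant which is not computable.
\end{itemize}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{universal} in Section \ref{secfurther}. A planar version for twelve sets, which uses only area, perimeter and circumradius, is given in Section \ref{secrelated}. Blaschke's original problem in $\R^3$ is not settled here, and our proof needs the radii.

The strategy of finding integers among the extremal points of a diagram, and then invoking Hilbert's tenth problem, is due to Hatami and Norine \cite{HN}, who used it for graph densities. It was applied to symmetric functions in \cite{ABDR}. Debus and Schabert \cite{DS} work, as we do, with approximations of integer vectors. In convex geometry the closest work we know is \cite{HS}. It shows that the mixed volumes of three or more bodies in dimension at least three do not form a semialgebraic set, and it proves an undecidability result in that setting. Here we have only one body, in a fixed dimension, and only quantities invariant under rigid motions.

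Two geometric facts make this possible. The first is a form of the planar extremal problem above in which the number of sides is a real parameter $\nu$, and in which the deficit controls the distance from $\nu$ to $\Z$. The second is that, for a body with widely separated length scales, three consecutive intrinsic volumes and one radius satisfy the same inequality up to a small error. The inequality is linear in area and perimeter, so it survives integration over planar sections. A single body can therefore carry one integer for each pair of dimensions.

From number theory we use the following refinement of the Davis--Putnam--Robinson--Matiyasevich theorem. It is \cite[Theorem 1.1(ii)]{Su} combined with formula (1.5) of that paper.

\begin{theorem}[\cite{Su}]\label{sun}
For every r.e.\ set $\A\subseteq\N$ there is $W\in\Z[t,z_1,\dots,z_{11}]$ such that $t\in\N$ belongs to $\A$ if and only if $W(t,z)=0$ for some $z\in\Z^{11}$.
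\end{theorem}

We also use standard properties of intrinsic volumes and mixed volumes \cite{Sch}. The $V_j$ are continuous, monotone and independent of the ambient space, and they do not increase under orthogonal projection. They satisfy $V_j^2\ge V_{j-1}V_{j+1}$ and $V_j(K\times L)=\sum_iV_i(K)V_{j-i}(L)$. By Steiner's formula, $V_j(K+\eta B)-V_j(K)$ is a combination of the terms $\eta^{j-i}V_i(K)$, $i<j$, with coefficients depending only on $n,i,j$; here $B$ is the unit ball. In the plane, $V_1=P/2$ and $V_2=|\cdot|$.

\section{Main results}\label{secmain}
\subsection{A planar inequality which detects integers}
Let $D$ be the closed unit disc. For real $\nu\ge3$, let $\|\nu\|$ be the distance from $\nu$ to $\Z$, and set
\[
S(\nu)=\nu\sin\frac\pi\nu,\qquad T(\nu)=\frac\nu2\sin\frac{2\pi}\nu .
\]
For an integer $N$, these are the values of $V_1$ and $V_2$ at the regular $N$-gon $Q_N$ inscribed in $D$. For $0<x<\pi$ we define
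\[
u(x)=\frac{\sin x}x,\qquad v(x)=\frac{\sin x\cos x}{x},\qquad \kappa(x)=\frac{v'(x)}{u'(x)},
\]
and we write $\kappa_\nu=\kappa(\pi/\nu)$.

\begin{theorem}\label{planar}
There is an absolute constant $c>0$ such that, for every real $\nu\ge3$ and every nonempty compact convex set $K\subseteq D$,
\begin{equation}\label{eqplanar}
V_2(K)-T(\nu)-\kappa_\nu\big(V_1(K)-S(\nu)\big)\ \ge\ c\,\nu^{-6}\|\nu\|^2 .
\end{equation}
\end{theorem}

Up to a positive factor and an additive constant, the left-hand side is the functional $\lambda|K|-P(K)$ of \cite{BH}, with $\lambda=2/\kappa_\nu$. For integer $\nu$ these values of $\lambda$ already occur in \cite[Section 3.2]{BH}. What we need in addition is the remainder term. The proof uses two lemmas. The first is the parallel chord argument of \cite{BH}, which we include for completeness.

\begin{lemma}\label{inscribed}
Let $\kappa>0$ and $M\ge2$. Among convex hulls of $M$ points of $D$, the functional $V_2-\kappa V_1$ is minimized by a diameter or by a polygon inscribed in $D$.
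\end{lemma}

\begin{lemma}\label{gap}
We have $2<\kappa_\nu<4$ for $\nu\ge3$. Moreover there is $c_1>0$ such that, for $0<\xi\le\pi/3$ and $0<x<\pi$,
\[
g_\xi(x):=v(x)-v(\xi)-\kappa(\xi)\big(u(x)-u(\xi)\big)\ \ge\ c_1(x^2-\xi^2)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{planar}]
By continuity and Lemma \ref{inscribed}, we may assume that $K$ is an inscribed polygon or a diameter. Let $2x_1,2x_2,\dots$ be its central angles; a diameter has $x_1=x_2=\pi/2$. Then
\[
\sum x_j=\pi,\qquad V_1(K)=\sum x_ju(x_j),\qquad V_2(K)=\sum x_jv(x_j).
\]
Put $\xi=\pi/\nu$, so that $S(\nu)=\pi u(\xi)$ and $T(\nu)=\pi v(\xi)$. The left-hand side of \eqref{eqplanar} equals $\sum x_jg_\xi(x_j)$. By Lemma \ref{gap} it is at least $c_1\delta$, where
\[
\delta=\sum x_j(x_j^2-\xi^2)^2 .
\]

Let $\sigma$ be the sum of those $x_j$ which are smaller than $\xi/2$. Then $\sigma\le2\delta\xi^{-4}$ and $\sigma\le\pi$, so $\sigma\le\sqrt{2\pi\delta}\,\xi^{-2}$.

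Let $N$ be the number of the remaining angles, so that $N\le2\pi/\xi$. Each of them contributes at least $\frac12\xi^3(x_j-\xi)^2$ to $\delta$. The Cauchy--Schwarz inequality gives
\[
\sum_{x_j\ge\xi/2}|x_j-\xi|\le\sqrt{2N\delta\xi^{-3}}\le\sqrt{4\pi\delta}\,\xi^{-2}.
\]
Adding the two estimates, we get $|\pi-N\xi|\le7\sqrt\delta\,\xi^{-2}$. Hence $\|\nu\|\le|\nu-N|\le7\sqrt\delta\,(\nu/\pi)^3$, which proves \eqref{eqplanar}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inscribed}]
A minimizer exists by compactness. If it has empty interior, it is a diameter. Otherwise suppose that one of its vertices lies in the open disc. Move this vertex slightly, parallel to the line through its two neighbours. The polygon stays convex, stays in $D$ and keeps its area. Its perimeter is a strictly convex function of the displacement, so it increases in one of the two directions. This contradicts minimality.
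\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Differentiation shows that
\[
x^2u'(x)=-\int_0^xr\sin r\,dr,\qquad x^2v'(x)=-\int_0^x4\cos r\cdot r\sin r\,dr .
\]
Thus $u'<0$, and $\kappa(x)$ is the mean of $4\cos r$ over $(0,x)$ with weight $r\sin r$. It follows that $4\cos x<\kappa(x)<4$, which gives the first claim. It also follows that
\[
\kappa'(x)=\frac{x\sin x\,(4\cos x-\kappa(x))}{\int_0^xr\sin r\,dr}<0 .
\]
As $x\to0$ we have $-u'(x)/x\to1/3$ and $-\kappa'(x)/x\to12/5$. Hence both quotients have a positive lower bound on $(0,\pi/2]$. Now
\[
g_\xi(x)=\int_\xi^x\big(\kappa(\xi)-\kappa(r)\big)\big(-u'(r)\big)\,dr .
\]
For $x\le\pi/2$ this is at least a constant times $\int_\xi^x(r^2-\xi^2)r\,dr=\frac14(x^2-\xi^2)^2$. For $x>\pi/2$ we have $g_\xi(x)\ge g_\xi(\pi/2)$, which is bounded below by a positive absolute constant because $\xi\le\pi/3$.
\end{proof}

\subsection{Passage to higher dimension}
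Fix $m\ge1$ and $n\ge2m+4$. For $i=0,\dots,m$ we define four functionals on $\K$:
\begin{equation}\label{defs}
\begin{gathered}
s_i=\frac{V_{2i+1}}{R_{2i}V_{2i}},\qquad a_i=\frac{V_{2i+2}}{R_{2i}^2V_{2i}},\\
e_i=\frac{R_{2i}V_{2i-1}}{V_{2i}}+\frac{R_{2i+2}}{R_{2i}},\qquad
\nu_i=\frac{R_{2i}}{R_{2i+2}}\cdot\frac{R_{2m+3}}{R_{2m+2}} .
\end{gathered}
\end{equation}
They are positive Laurent polynomials of weight zero. The first two play the roles of half-perimeter and area at the $i$-th scale. The third measures how well this scale is separated from its neighbours. The fourth will record a number of sides.

\begin{theorem}\label{lift}
There is a constant $C_n$ such that, for every $K\in\K$ with $e_i(K)\le1$ and every real $\nu\ge3$,
\begin{equation}\label{eqlift}
a_i-T(\nu)-\kappa_\nu\big(s_i-S(\nu)\big)\ \ge\ c\,\nu^{-6}\|\nu\|^2-C_ne_i .
\end{equation}
\end{theorem}

The main step is the following inequality for subsets of a cylinder.

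\begin{lemma}\label{cylinder}
Let $\kappa,\beta\ge0$ be such that $\kappa V_1\le V_2+\beta$ for all nonempty compact convex subsets of $D$. Then every nonempty compact convex set $K\subseteq\R^k\times D$ satisfies
\[
\kappa V_{k+1}(K)\le V_{k+2}(K)+\beta V_k(K)+\pi\kappa V_{k-1}(K).
\]
\end{lemma}

\begin{proof}
For $k=0$ this is the hypothesis. Let $k\ge1$. By continuity we may assume that $K$ is a polytope with interior points. Let $K_0$ be its projection on $\R^k$, and let $K_y\subseteq D$ be its section over $y\in K_0$. Write the outer unit normal as $(w',w'')\in\R^k\times\R^2$. Then
\[
2V_{k+1}(K)=\mathcal H^{k+1}(\partial K)\le\int_{\partial K}|w''|+\int_{\partial K}|w'| .
\]
The projection of $\partial K$ to $\R^k$ has Jacobian $|w''|$. By the coarea formula, the first integral equals $2\int_{K_0}V_1(K_y)\,dy$.

The second integral is $k+2$ times the mixed volume $V(K,\dots,K,B')$, where $B'$ is the unit ball of $\R^k\times\{0\}$. It therefore does not decrease when $K$ is replaced by $K_0\times D$, for which it equals $2\pi V_{k-1}(K_0)$. Thus
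\[
V_{k+1}(K)\le\int_{K_0}V_1(K_y)\,dy+\pi V_{k-1}(K_0).
\]
Apply the hypothesis to each $K_y$. The conclusion follows from $\int_{K_0} V_2(K_y)\,dy=V_{k+2}(K)$ and $V_j(K_0)\le V_j(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Put $k=2i$ and rescale so that $R_k(K)=1$. Let $\eta=R_{k+2}(K)$, so that
\[
e_i=\frac{V_{k-1}(K)}{V_k(K)}+\eta\le1 .
\]
The sequence $(V_j(K))$ is log-concave, and hence $V_j(K)\le V_k(K)$ for all $j\le k$.

Let $E$ be a $(k+2)$-dimensional affine subspace which realizes $R_{k+2}(K)$, and let $K'$ be the orthogonal projection of $K$ on $E$. Then $K\subseteq K'+\eta B$ and $V_j(K')\le V_j(K)$ for all $j$. Steiner's formula gives
\begin{equation}\label{steiner}
V_{k+1}(K)\le V_{k+1}(K')+C\eta V_k(K),
\end{equation}
with $C$ depending only on $n$.

Projecting on $E$ a subspace which realizes $R_k(K)$, we see that $K'$ lies within distance $1$ of a $k$-dimensional affine subspace of $E$. So $K'$ is congruent to a subset of $\R^k\times D$. By Theorem \ref{planar}, the hypothesis of Lemma \ref{cylinder} holds with
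\[
\kappa=\kappa_\nu,\qquad \beta=\kappa_\nu S(\nu)-T(\nu)-c\,\nu^{-6}\|\nu\|^2 .
\]
Here $\beta\ge0$, as one sees by applying \eqref{eqplanar} to a point. Lemma \ref{cylinder}, estimate \eqref{steiner} and the bound $\kappa_\nu<4$ give
\[
\kappa_\nu V_{k+1}(K)\le V_{k+2}(K)+\beta V_k(K)+4\pi V_{k-1}(K)+4C\eta V_k(K).
\]
Dividing by $V_k(K)$, we obtain \eqref{eqlift}.
\end{proof}

At integer values of the parameters, the $m+1$ inequalities \eqref{eqlift} are simultaneously sharp.

\begin{proposition}\label{products}
Let $N_0,\dots,N_m\ge3$ be integers. There are bodies $K_\tau\in\K$ along which, as $\tau\to\infty$,
\[
\nu_i\to N_i,\qquad s_i\to S(N_i),\qquad a_i\to T(N_i),\qquad e_i\to0\qquad(0\le i\le m).
\]
\end{proposition}

\begin{proof}
Put $\rho_{m+1}=\tau$ and $\rho_i=\tau N_i\rho_{i+1}$ for $0\le i\le m$. Let
\[
K_\tau=\rho_0Q_{N_0}\times\dots\times\rho_mQ_{N_m}\times[-\tau,\tau]\times B^{n-2m-3},
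\]
where the last factor is a unit ball. Choose one of the factors and write it as $\rho Q$, where $Q$ has circumradius $1$. Then
\[
\rho^{-1}K_\tau=K^-\times Q\times K^+,
\]
where $K^-\subseteq\R^k$ collects the preceding factors and $K^+$ the following ones; either may be absent. The set $K^-$ contains a ball centred at the origin whose radius $r$ tends to infinity, and $K^+$ shrinks to the origin.

\smallskip
Step 1: $R_k(K_\tau)/\rho\to1$.

The choice $F=\R^k$ shows that the upper limit is at most $1$. Let $\ell$ be the lower limit. The optimal subspaces for $\rho^{-1}K_\tau$ stay within a bounded distance of the origin. Along a sequence which realizes $\ell$, we may therefore assume that they converge to a $k$-dimensional affine subspace $F$. Every point of $\R^k\times Q\times\{0\}$ is within distance $\ell$ of $F$. Hence $F$ is parallel to $\R^k$, and $Q$ lies in a ball of radius $\ell$. So $\ell\ge1$.

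\smallskip
Step 2: the intrinsic volumes.

By monotonicity of mixed volumes, $V_j(K^-)\le Cr^{j-k}V_k(K^-)$ for $j<k$. Also $V_j(K^+)\to0$ for $j\ge1$. The product formula gives
\[
\frac{V_{k+j}(K_\tau)}{\rho^{k+j}V_k(K^-)}\longrightarrow V_j(Q),\qquad j=-1,0,1,2 .
\]

\smallskip
Step 1 says that $R_{2i}\sim\rho_i$ for $i\le m+1$ and that $R_{2m+3}\to1$. This gives $\nu_i\to N_i$ and $R_{2i+2}/R_{2i}\to0$. The remaining limits follow from Step 2 with $Q=Q_{N_i}$.
\end{proof}

\subsection{Reduction to a Diophantine equation}
The unknowns of the equation will be the differences
\[
Z_i=\nu_i-\nu_0,\qquad Z=(Z_1,\dots,Z_m).
\]
Taking differences allows all the $\nu_i$ to be large and comparable. We can then replace the transcendental functions $S$ and $T$ by Taylor polynomials.

\begin{theorem}\label{encode}
Let $n\ge2m+4$ and $W\in\Z[t,z_1,\dots,z_m]$. There is a Laurent polynomial $H_t$ of weight zero in the $V_j$ and $R_k$, with coefficients in $\Q[\pi,t]$ and nonnegative on $\K$, which has the following properties for every $t\in\N$.
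\begin{itemize}
\item[(a)] If $H_t(K)<1$, then $\nu_0\ge6$ and there is $z\in\Z^m$ with $W(t,z)=0$ and
\[
|z_i|\le\nu_0,\qquad |Z_i|\le\nu_0,\qquad |Z_i-z_i|\le\nu_0^{-6}\qquad(1\le i\le m).
\]
\item[(b)] If $z\in\Z^m$ and $W(t,z)=0$, there is a sequence in $\K$ along which $H_t\to0$ and $Z\to z$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $d=\max\{\deg W,6\}$ and $L=2d+8$. Below, $C$ denotes constants which depend only on $n$ and $W$. Let $S_L$ and $T_L$ be the Taylor polynomials of degree $L$ of $S$ and $T$ in the variable $1/\nu$. Their coefficients lie in $\Q[\pi]$, and
\begin{equation}\label{taylor}
|S(\nu)-S_L(\nu)|+|T(\nu)-T_L(\nu)|\le C\nu^{-L-1}\qquad(\nu\ge3).
\end{equation}
For an integer $C_0\ge6$ to be chosen, we define
\begin{equation}\label{defH}
\begin{split}
H_t={}&\nu_0^{2L}\sum_{i=0}^m\Big[\big(s_i-S_L(\nu_i)\big)^2+\big(a_i-T_L(\nu_i)\big)^2+e_i^2\Big]\\
&+4\sum_{i=1}^m\frac{Z_i^2}{\nu_0^2}+\frac{(C_0+t)^2}{\nu_0^2}+4W(t,Z)^2 .
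\end{split}
\end{equation}

\smallskip
Proof of (a). If $H_t<1$, then every term in \eqref{defH} is less than $1$. Thus $\nu_0>C_0+t$ and $|Z_i|<\nu_0/2$, so that $3\le\nu_0/2\le\nu_i\le3\nu_0/2$. Together with \eqref{taylor}, this gives
\[
e_i\le\nu_0^{-L},\qquad |s_i-S(\nu_i)|+|a_i-T(\nu_i)|\le C\nu_0^{-L}.
\]
We apply Theorem \ref{lift} with $\nu=\nu_i(K)$. It yields $\nu_i^{-6}\|\nu_i\|^2\le C\nu_0^{-L}$, and hence
\[
\|\nu_i\|\le C\nu_0^{3-L/2}=C\nu_0^{-d-1}.
\]
These constants do not depend on $C_0$.

Let $N_i$ be an integer nearest to $\nu_i$, and put $z_i=N_i-N_0$. If $C_0$ is large enough, then $|Z_i-z_i|\le\nu_0^{-d}$, and in particular $|z_i|\le\nu_0$. Since $t\le\nu_0$, the partial derivatives of $W(t,\cdot)$ are bounded by $C\nu_0^{d-1}$ on $[-\nu_0,\nu_0]^m$. Enlarging $C_0$ once more, we get
\[
|W(t,Z)-W(t,z)|\le C/\nu_0<1/2 .
\]
The last term of \eqref{defH} gives $|W(t,Z)|<1/2$. So the integer $W(t,z)$ is zero.

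\smallskip
Proof of (b). Let $N$ be a large integer, and apply Proposition \ref{products} with $N_0=N$ and $N_i=N+z_i$. As $\tau\to\infty$ we have $Z\to z$. By \eqref{taylor}, $H_t$ tends to a limit which is at most
\[
CN^{2L}\sum_{i=0}^mN_i^{-2L-2}+\frac{4|z|^2+(C_0+t)^2}{N^2}.
\]
This tends to $0$ as $N\to\infty$, and a diagonal sequence has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ from Theorem \ref{sun} and apply Theorem \ref{encode} with $m=11$. If $t\notin\A$, then $H_t\ge1$ on $\K$ by (a). If $t\in\A$, then $\inf H_t=0$ by (b). To obtain $p_t$, multiply $H_t-1$ by a positive integer and by a monomial which clear the denominators. Every monomial is positive on $\K$.
\end{proof}

\section{Further characterizations}\label{secfurther}
\subsection{Boundaries of diagrams}
Rational functionals form a $\Q[\pi]$-algebra. It contains the Laurent monomials of weight zero, and it is closed under $X\mapsto1/(1+X^2)$.

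\begin{proof}[Proof of Theorem \ref{universal}(i)]
After an increasing affine change of the variable $y$ with rational coefficients, we may assume $0\le\varphi\le1/2$. For $z\in\R^3$ put
\[
\delta(z)=\frac1{1+z_3^2},\qquad x(z)=z_1\,\delta(z),\qquad y(z)=z_2^2\,\delta(z).
\]
Call $z\in\Z^3$ \emph{good} if
\[
\varphi<y(z)-\delta(z)\quad\text{on}\quad[x(z)-\delta(z),\,x(z)+\delta(z)].
\]
The good triples form an r.e.\ set, because $\varphi$ is upper semicomputable.

The points $(x(z),y(z))$ with $z$ good are dense in the epigraph of $\varphi$. Indeed, given $\bar y>\varphi(\bar x)$, let $z_3\to\infty$ and take
\[
z_1=\lfloor\bar x(1+z_3^2)\rfloor,\qquad z_2=\Big\lfloor\sqrt{\bar y(1+z_3^2)}\Big\rfloor .
\]
Then $(x(z),y(z))\to(\bar x,\bar y)$, and $z$ is eventually good because $\varphi$ is continuous.

The maps $j\mapsto2j^2+j$ from $\Z$ to $\N$ and $(j,l)\mapsto(j+l)^2+j$ from $\N^2$ to $\N$ are injective. Composing them gives a polynomial injection $J:\Z^3\to\N$. Apply Theorem \ref{sun} to the image under $J$ of the good triples, and substitute $J(z_1,z_2,z_3)$ for $t$. We obtain $W\in\Z[z_1,\dots,z_{14}]$ whose integer zeros project exactly onto the good triples.

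Let $H=H_0$ be given by Theorem \ref{encode} for this $W$, with $m=14$. We define
\[
X=x(Z_1,Z_2,Z_3),\qquad Y=y(Z_1,Z_2,Z_3)+H .
\]
By (b), the closure of the diagram contains $(x(z),y(z))$ for every good $z$. Hence it contains the epigraph.

It remains to show that $Y>\varphi(X)$ on $\K$. If $H\ge1$, then $Y\ge1>\varphi(X)$. If $H<1$, let $z$ be the good triple provided by (a). On $[-\nu_0,\nu_0]^3$ the gradients of $x$ and $y$ have $\ell^1$-norm at most $3\nu_0^2$. Therefore
\[
\max\big\{|X-x(z)|,\ |Y-H-y(z)|\big\}\le3\nu_0^{-4}\le\frac1{1+\nu_0^2}\le\delta(z).
\]
Since $z$ is good, $\varphi(X)<y(z)-\delta(z)\le Y$.
\end{proof}

\subsection{Best constants}
\begin{proof}[Proof of Theorem \ref{universal}(ii)]
If $\alpha$ is upper semicomputable, apply part (i) to the constant function $\varphi=\alpha$. Then $\inf Y=\alpha$.

Conversely, let $Y$ be a rational functional with finite infimum $\alpha$. Since $Y$ is continuous on $\K$, a rational number exceeds $\alpha$ if and only if it exceeds $Y(K)$ for some polytope $K\in\K$ with rational vertices. For such a polytope, $Y(K)$ can be computed to any precision. Indeed, the $V_j$ are obtained from the volumes of parallel bodies, and each $R_k$ is the minimum of an explicit Lipschitz function on a compact set of subspaces. Hence the rationals greater than $\alpha$ can be listed.

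Finally, let $\A$ be r.e.\ and undecidable. The number $-\sum_{t\in\A}4^{-t}$ is upper semicomputable. It is not computable, since sufficiently accurate approximations of it decide membership in $\A$.
\end{proof}

\begin{remark}
The set of values of $(V_1,\dots,V_n,R_1,\dots,R_{n-1})$ on bodies with $R_0=1$ can be approximated numerically to any accuracy. Theorem \ref{main} concerns the exact validity of an inequality on this set. In Theorem \ref{universal}, the denominators tend to zero along degenerating bodies.
\end{remark}

\section{An example}
Take $m=3$, $n=10$ and $W=z_1^3+z_2^3+z_3^3-t$. Formula \eqref{defH}, with $L=20$, gives a family of inequalities $H_t\ge1$ for convex bodies in $\R^{10}$. By Theorem \ref{encode}, the inequality is valid exactly when $t$ is not a sum of three integer cubes.

It is therefore valid for $t\equiv\pm4\pmod 9$, because cubes are congruent to $0$ or $\pm1$ modulo $9$. It fails for $t=33$, by Booker's representation of $33$ as a sum of cubes of three $16$-digit integers \cite{Bo}. The counterexample of Proposition \ref{products} is then a product of four regular polygons and two segments. The numbers of sides of three of the polygons differ from that of the first by Booker's integers.

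\section{Some related problems}\label{secrelated}
\subsection{Area, perimeter and circumradius in the plane}
If several sets are allowed, the three quantities in Favard's problem are enough.

\begin{proposition}
No algorithm decides whether a polynomial with coefficients in $\Z[\pi]$, in the areas, perimeters and circumradii of twelve planar convex bodies, is always nonnegative.
\end{proposition}

\begin{proof}
For planar convex bodies $K_0,\dots,K_{11}$, replace \eqref{defs} by
\[
\nu_i=R_0(K_i),\qquad s_i=V_1(K_i)/\nu_i,\qquad a_i=V_2(K_i)/\nu_i^2,\qquad e_i=0 .
\]
Then \eqref{eqlift} is Theorem \ref{planar}, and the values in Proposition \ref{products} are attained by $K_i=N_iQ_{N_i}$. Apart from homogeneity, which is not claimed here, the proofs of Theorems \ref{encode} and \ref{main} use nothing else about these functionals.
\end{proof}

\subsection{Largest perimeter for a given area}
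Take $\nu=N$ in \eqref{eqplanar}. It shows that $Q_N$ has the largest perimeter among convex subsets of $D$ whose area is at most $|Q_N|$. So polygons solve the area-constrained problem for a sequence of areas tending to $\pi$. This corrects the closing assertion of \cite[Section 5.3]{BH}, according to which the solutions are not polygons when the area is close to that of the disc.

\subsection{Intrinsic volumes alone}
We do not know whether Theorem \ref{main} holds without the radii, nor what the least dimension is in which it holds. The radii enter the geometric argument through the inclusion of the planar sections in a disc, which is what makes regular polygons extremal.

\end{document}
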